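# Stability and Effective Potential of Magnetized Non-Abelian Vortices in Dense Quark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electromagnetism lifts the $\mathbb CP^2$ degeneracy of non-Abelian vortices in the color-flavor locked phase. The resulting potential has been known only qualitatively, and stability has been inferred from numerical tensions. We treat both questions analytically, in the type I regime and for any value of the electric charge. We prove that the Balachandran–Digal–Matsuura vortex has the least energy among all unit-winding configurations with the same gap profiles, whatever their gauge fields and local color-flavor orientation. We also prove its linear stability in every channel except the one containing translations. The potential is $\kappa(1-M^2)$, where $M$ is the magnetization, with explicit upper and lower bounds at finite charge. On the world-sheet we bound the tunneling exponent of the metastable vortices within a factor $3/2$ and obtain their thermal activation energy in closed form.

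## 1 Introduction

At very high density, quark matter is expected to enter the color-flavor locked (CFL) phase [1], which is both a superfluid and a color superconductor. It carries rotation in the non-Abelian vortices of Balachandran, Digal and Matsuura (BDM) [2]. Without electromagnetism these vortices have orientational moduli $n\in\mathbb CP^2$ [3]. Their profiles were computed in [4], their world-sheet theory in [5], and the effect of the strange quark mass in [6].

Vinci, Cipriani and Nitta [7] showed that electromagnetism lifts the moduli space. They identified three kinds of solution: the BDM vortex, a family of $\mathbb CP^1$ vortices, and pure color vortices. From their numerical tensions, they argued that these are respectively stable, metastable and unstable. They sketched a potential between them and left a precise decay estimate as an open problem. Later work relies on this picture [8, 9]. To our knowledge, the potential has not been derived and the stability has not been proved.

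Much more is known in the Abelian Higgs model. Its unit vortex is linearly stable [10], and a recent preprint establishes its global minimality [11]. Those results do not control off-diagonal fields, which can destabilize an Abelian vortex embedded in a non-Abelian theory [12].

In this paper we control these fields through a pointwise bound: the color-magnetic field is smaller than the splitting of the squared gaps. It is a semi-superfluid analogue of an estimate of Jaffe and Taubes [13]. It allows a Bogomolny-type completion of squares although the vortex is not BPS. The resulting nonlinear energy inequality gives both the stability of the charged modes and the effective potential. The neutral modes require a separate argument.

Section 2 introduces the model and proves the pointwise bound. Section 3 treats stability, the potential and the decay. Section 4 includes the strange quark mass, and Section 5 states what remains open. The Appendix contains the facts we need about the profile functions.

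## 2 Flux Tubes in the CFL Phase

### 2.1 Landau–Ginzburg description

We use the energy of [7], measuring the $3\times3$ order parameter $\Phi$ in units of $\Delta_{\rm CFL}$ and tensions in units of $K_1\Delta_{\rm CFL}^2$:

$$
E=\int d^2x\left[|D\Phi|^2+\frac{{\rm Tr}F^2}{2\hat g^2}+\frac{b^2}{2\hat e^2}+V\right],\qquad
V=\lambda_2{\rm Tr}(\Phi^\dagger\Phi-1)^2+\lambda_1({\rm Tr}\,\Phi^\dagger\Phi-3)^2. \tag{2.1}
$$

Here $D\Phi=d\Phi-iA\Phi-ia\Phi Q$ with $Q={\rm diag}(-2,1,1)/3$. The magnetic fields of the gluon $A$ and the photon $a$ are $F$ and $b$. In terms of the gluon and scalar masses,

$$
\hat g^2=\frac{m_g^2}{2},\qquad \hat e^2=\frac{e^2}{g_s^2}\hat g^2,\qquad \lambda_2=\frac{m_\chi^2}{4},\qquad \lambda_1=\frac{m_\phi^2-m_\chi^2}{12}.
$$

Set $\delta^2=2e^2/3g_s^2$ and $G=(1+\delta^2)\hat g^2$. Throughout we assume the type I conditions

$$
\lambda_1\ge0,\qquad G\ge2\lambda_2>0. \tag{2.2}
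$$

They hold for every $e$ if $m_g,m_\phi\ge m_\chi$. This covers weak coupling, where $m_g\gg m_\phi=2m_\chi$, and the values $(m_g,m_\phi,m_\chi)=(92,34,17)$ MeV of [7].

### 2.2 BDM vortex

The BDM vortex is

$$
\Phi={\rm diag}(fe^{i\varphi},g,g),\qquad A=-\frac{1-h}{1+\delta^2}\,Q\,d\varphi,\qquad a=-\frac{\delta^2(1-h)}{1+\delta^2}\,d\varphi. \tag{2.3}
$$

We abbreviate

$$
\alpha=\frac{1-h}{3},\quad v_1=\frac{1-2\alpha}{r},\quad v_2=\frac\alpha r,\quad \beta=-\frac{h'}{Gr},\quad w=g^2-f^2,\quad N=f^2+2g^2 .
$$

Then $F=-\hat g^2\beta Q$ and $b=-\frac23\hat e^2\beta$. The field equations reduce to

$$
\Delta f=(v_1^2+V_1)f,\qquad \Delta g=(v_2^2+V_2)g,\qquad \beta'=-2(f^2v_1-g^2v_2), \tag{2.4}
$$

where $V_1=2\lambda_2(f^2-1)+2\lambda_1(N-3)$ and $V_2=V_1+2\lambda_2w$.

By the BDM profile we mean any minimizer of the radial energy subject to $0\le f\le g$, $0\le h\le1$ and $h(0)=1$. Appendix A.1 shows that one exists, solves (2.4), and tends to $(f,g,h)=(1,1,0)$. It satisfies $0<f<g$ and $0<h<1$ for $r>0$.

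### 2.3 A bound on the color-magnetic field

**Lemma.** *The profile satisfies $N<3$ and $|\beta|<w$ everywhere.*

*Proof.* Let $\lambda=\lambda_1+\lambda_2/3$. Equations (2.4) give $\frac12\Delta N>2\lambda N(N-3)$. Thus $N$ has no maximum with $N\ge3$. Since $N\to3$ at infinity, $N<3$.

For either choice of sign, put

$$
z=w\mp\beta,\qquad J_1=ff'\mp f^2v_1,\qquad J_2=gg'\mp g^2v_2 .
$$

Then $z'=2(J_2-J_1)$. Using $(rv_1)'/r=-2G\beta/3$ and $(rv_2)'/r=G\beta/3$, we find

$$
\tfrac12\Delta z=\frac{J_2^2}{g^2}-\frac{J_1^2}{f^2}+\frac{2f^2+g^2}{3}\,(2\lambda_2w\mp G\beta)+2\lambda(N-3)w. \tag{2.5}
$$

Suppose $z\le0$ somewhere. Since $z\to0$ at infinity, it attains a nonpositive minimum, where $J_1=J_2$. The first two terms of (2.5) then have a nonpositive sum, because $f<g$. This also holds at the origin, where $J_2=0$. The third term is nonpositive because $2\lambda_2w\mp G\beta\le Gz$, and the last is negative. Hence $\Delta z<0$ at a minimum, which is impossible. ∎

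## 3 Vortices with Electromagnetic Interactions

### 3.1 An energy inequality

Let $\mathcal C$ be the class of configurations such that:

- $\Phi$ is smooth, the gauge fields are locally Lipschitz, and $D\Phi$ is bounded;
- the singular values of $\Phi$ at each point are $f(r),g(r),g(r)$;
- $\det\Phi$ winds once around the origin.

No symmetry is imposed on the gauge fields or on the orientation.

Let $n(x)$ be the unit eigenvector of $\Phi^\dagger\Phi$ with eigenvalue $f^2$. Define

$$
Dn=(1-nn^\dagger)(d+iaQ)n,\qquad M=-\tfrac32n^\dagger Qn=\frac{3|n_1|^2-1}{2}\in[-\tfrac12,1].
$$

The BDM, pure color and $\mathbb CP^1$ orientations have $M=1$, $0$ and $-\frac12$ respectively. Each tension diverges logarithmically, so we define energy differences as upper limits over large discs.

**Theorem 1.** *For every $e$ and every configuration in $\mathcal C$,*

$$
E-E_{\rm BDM}\ \ge\ \int d^2x\left[\rho\,|Dn|^2+\tfrac29\hat e^2\beta^2(1-M^2)\right],\qquad \rho=\frac{w^2-\beta^2}{f^2+g^2+|\beta|}>0. \tag{3.1}
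$$

*In particular, the BDM vortex minimizes the energy in $\mathcal C$.*

*Proof.* Away from the origin write locally $\Phi=U\Sigma W^\dagger$, with $\Sigma={\rm diag}(f,g,g)$. Let $u$ and $n$ be the first columns of the unitary matrices $U$ and $W$. Introduce

$$
\mathcal L=-iU^\dagger(d-iA)U,\qquad \mathcal R=-iW^\dagger(d+iaQ)W,
$$

so that $U^\dagger(D\Phi)W=d\Sigma+i(\mathcal L\Sigma-\Sigma\mathcal R)$.

Let $\omega_1=(\mathcal L-\mathcal R)_{11}$, and let $\omega_2$ be the mean of the other two diagonal entries. These one-forms do not depend on the choice of frames. They obey $\omega_1+2\omega_2=d\theta$, where $\theta=\arg\det\Phi$. With $L_j=\mathcal L_{1j}$ and $R_j=\mathcal R_{1j}$ for $j=2,3$,

$$
|D\Phi|^2\ge f'^2+2g'^2+f^2|\omega_1|^2+2g^2|\omega_2|^2+\sum_j\Big[(f^2+g^2)(|L_j|^2+|R_j|^2)-4fg\,{\rm Re}\,\bar L_j\!\cdot\! R_j\Big]. \tag{3.2}
$$

Expanding the squares of $F-\hat g^2\beta(uu^\dagger-\frac13)$ and of $b-\hat e^2\beta\,n^\dagger Qn$ gives

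$$
\frac{{\rm Tr}F^2}{2\hat g^2}+\frac{b^2}{2\hat e^2}\ge\beta\,(u^\dagger Fu+b\,n^\dagger Qn)-\frac{G\beta^2}{3}+\tfrac29\hat e^2\beta^2(1-M^2). \tag{3.3}
$$

The curvatures $d\mathcal L+i\mathcal L\wedge\mathcal L$ and $d\mathcal R+i\mathcal R\wedge\mathcal R$ equal $-U^\dagger FU$ and $bW^\dagger QW$. Their $11$ entries give an identity of Mermin–Ho type [14]:

$$
u^\dagger Fu+b\,n^\dagger Qn=-{\rm curl}\,\omega_1+\sum_j\big(|L_j^+|^2-|L_j^-|^2-|R_j^+|^2+|R_j^-|^2\big), \tag{3.4}
$$

where $L^\pm=(L_x\pm iL_y)/\sqrt2$, and likewise for $R$.

Now add (3.2) and (3.3). For each $j$ and each helicity, the off-diagonal terms are

$$
(f^2+g^2\pm\beta)|L|^2+(f^2+g^2\mp\beta)|R|^2-4fg\,{\rm Re}\,\bar LR\ \ge\ \frac{w^2-\beta^2}{f^2+g^2\pm\beta}\,|R|^2. \tag{3.5}
$$

By the Lemma this form is positive definite. Since $\sum_j|R_j|^2=|Dn|^2$, these terms sum to at least $\rho|Dn|^2$.

Apart from functions of $r$ common to the whole class, what remains is

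$$
f^2|\omega_1|^2+2g^2|\omega_2|^2-\beta\,{\rm curl}\,\omega_1 .
$$

Integration by parts replaces the last term by $\beta'\omega_1^\varphi$. The boundary term at the origin is $2\pi\beta(0)$ for every configuration, because $\omega_2$ is bounded and $\theta$ winds once. The outer boundary term is $O(r\beta)$, which vanishes along a sequence of radii because $\beta\in L^2$.

Write $\omega_i=v_i\hat\varphi+c_i$. By (2.4), the part linear in $c_i$ is

$$
2g^2v_2\,(c_1+2c_2)^\varphi=\frac{2g^2v_2}{r}\,\partial_\varphi(\theta-\varphi),
$$

which integrates to zero on each circle. The quadratic part is nonnegative. The BDM vortex has $c_i=0$ and saturates every inequality used, so (3.1) follows. ∎

Dependence on $x_3$ adds only nonnegative terms to the energy, so the bound also holds slice by slice in three dimensions.

### 3.2 Linear stability of the BDM vortex

We now let the gap profiles vary too. Let $H$ be the quadratic part of the energy for a smooth, compactly supported perturbation. Under the unbroken $SU(2)_{C+F}$, perturbations split into charged doublets, neutral triplets and neutral singlets. These sectors decouple in $H$, as do different angular momenta $|m|$.

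**Theorem 2.** *For every $e$, $H>0$ on all doublet and triplet perturbations that are not pure gauge. Moreover, $H\ge0$ on singlet perturbations with $|m|\ne1$.*

*Proof.*

**Doublets.** Since $f<g$, any variation of the entries $\Phi_{1j},\Phi_{j1}$ with $j=2,3$ has the form $i(X\Phi-\Phi Y)$. Here $X$ and $Y$ are Hermitian and have only those entries. The variation is therefore tangent to the curve $e^{isX}\Phi e^{-isY}$, $A+s\,\delta A$, which lies in $\mathcal C$. With $\chi=(Y_{21},Y_{31})$, Theorem 1 at order $s^2$ gives

$$
H\ge\int d^2x\left[\rho\,|(d+ia)\chi|^2+\tfrac23\hat e^2\beta^2|\chi|^2\right].
$$

If $H=0$ then $\chi=0$. The form (3.5) then forces $L_j=0$, so the perturbation is pure gauge.

**Neutral modes.** By $SU(2)$ symmetry it suffices to consider diagonal perturbations. Let $\eta_i$ be the relative change of $|\Phi_{ii}|$, and $c_i$ the change of its gauge-invariant phase gradient. For singlets we may assume that the perturbation vanishes near the origin, since such perturbations are dense in $H^1$. With $x_i=(f^2,g^2,g^2)$ and $v_3=v_2$, equations (2.4) give

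$$
H\ge\int d^2x\left\{\sum_i\Big[x_i\big(|\nabla\eta_i|^2+|c_i|^2+4v_i\eta_ic_i^\varphi+4\lambda_2x_i\eta_i^2\big)+\frac{({\rm curl}\,c_i)^2}{2G}\Big]+4\lambda_1\Big(\sum_ix_i\eta_i\Big)^2\right\}. \tag{3.6}
$$

The only inequality used here is Cauchy–Schwarz on the magnetic terms.

We have $|c_i|^2+4v_i\eta_ic_i^\varphi\ge-4v_i^2\eta_i^2$, while $rv_1\le1$ and $rv_2\le\frac13$. The centrifugal term $m^2\eta_i^2/r^2$ therefore settles triplets with $m\ne0$ and singlets with $|m|\ge2$. For singlets with $m=0$, (3.6) is at least the second variation of the radial energy, which is nonnegative at a minimizer.

**The axisymmetric triplet.** Here $\eta_2=-\eta_3=\eta$ and $c_2^\varphi=-c_3^\varphi=c$. Radial components of $c_i$ only add squares. Put

$$
y=f/g,\qquad \Lambda=2\lambda_2g^2r^2,\qquad \Omega=h(1-\alpha),\qquad \nu=(1-y)(2+y).
$$

Equations (2.4) imply $r(rg^2y')'=g^2y\,[\Omega-\Lambda(1-y^2)]$. The usual ground-state substitution, with the positive functions $1-y$ and $h/r$, gives

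$$
\int g^2\eta'^2\ge\int\frac{g^2y\,[\Omega-\Lambda(1-y^2)]}{r^2(1-y)}\,\eta^2,\qquad
\int\frac{[(rc)']^2}{Gr^2}\ge\int\frac{2[g^2\alpha-f^2(1-2\alpha)]}{h}\,c^2 .
$$

Both are strict for nonzero compactly supported functions. Inserting them in (3.6),

$$
H\ge\int d^2x\;2g^2\left[\Big(\frac{y\Omega}{1-y}+\Lambda\nu\Big)\frac{\eta^2}{r^2}+\frac{4\alpha}{r}\,\eta c+\frac{(1-y^2)(1-2\alpha)}{h}\,c^2\right].
$$

The integrand is nonnegative if

$$
y(1+y)(1-\alpha)(1-2\alpha)+\frac{\Lambda\nu(1-y^2)(1-2\alpha)}{h}\ge4\alpha^2. \tag{3.7}
$$

Appendix A.2 proves (3.7) for all $r>0$. ∎

### 3.3 Effective potential and magnetic fluxes

Define $\mathcal V(M)$ as the infimum of $E-E_{\rm BDM}$ over configurations in $\mathcal C$ with constant $M$. Let

$$
E_B=\frac{\hat g^2}{3}\int d^2x\,\beta^2,\qquad \kappa=\delta^2E_B,\qquad I=\int d^2x\,\frac{(g-f)^2(1-h)^2}{r^2}.
$$

Here $E_B$ is the color-magnetic energy of the BDM vortex.

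**Theorem 3.** *For every $e$,*

$$
\kappa\,(1-M^2)\ \le\ \mathcal V(M)\ \le\ \kappa\,(1-M^2)\left[1+\delta^2\Big(1+\frac{2I}{3E_B}\Big)\right]. \tag{3.8}
$$

*Proof.* The lower bound follows from Theorem 1. For the upper bound take a constant $n$, let $\Pi=nn^\dagger$, and set

$$
\Phi=e^{i\varphi\Pi}\,[g-(g-f)\Pi],\qquad A=(1-h)(\Pi-\tfrac13)\,d\varphi-a\,e^{i\varphi\Pi}Qe^{-i\varphi\Pi}, \tag{3.9}
$$

with $a$ azimuthal and axisymmetric. The magnetic energy density is

$$
(1+\delta^2)\left[\frac{G\beta^2}{3}+\frac23M\beta b+\frac{b^2}{2\hat e^2}\right].
$$

The scalar kinetic term exceeds its BDM value by

$$
|a|^2(g-f)^2\,|[Q,\Pi]|^2=\tfrac49(1+2M)(1-M)(g-f)^2|a|^2 .
$$

Choose $a$ equal to $M$ times the photon field in (2.3). The magnetic excess is then $(1+\delta^2)\kappa(1-M^2)$. The kinetic excess is at most $\frac23\delta^4I(1-M^2)$, because $M^2(1+2M)\le\frac32(1+M)$. ∎

In physical units, and up to an overall sign convention, the configuration (3.9) carries the electromagnetic flux

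$$
\frac{2\pi}{e}\,\frac{\delta^2}{1+\delta^2}\,M .
$$

This interpolates between the fluxes found in [7] and identifies $M$ as the magnetization.

### 3.4 $\mathbb CP^1$ and pure color vortices

At $\delta=0$ the configurations (3.9) solve the field equations. In perturbation theory, releasing the gap profiles therefore changes the energy only at order $\delta^4$. The leading potential $\kappa(1-M^2)$ has exactly three critical sets on $\mathbb CP^2$, namely $M=1,0,-\frac12$, and

$$
R\equiv\frac{\mathcal T_{\rm pure}-\mathcal T_{\mathbb CP^1}}{\mathcal T_{\rm pure}-\mathcal T_{\rm BDM}}=\frac14+O(\delta^2).
$$

This explains the value $0.0044/0.0176$ obtained numerically in [7], and its weak dependence on the couplings.

Within $\mathcal C$, the barrier around the $\mathbb CP^1$ orientations cannot be avoided by rotating different parts of the core separately. Fix $G,\lambda_1,\lambda_2$, and choose a disc carrying $7/8$ of $\int\beta^2$. On this disc, Poincaré's inequality provides $\mu>0$ such that

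$$
\int\rho|\nabla M|^2\ge\mu\int\beta^2M^2\qquad\text{whenever}\quad\int\beta^2M=0 .
$$

Every continuous path from $M\equiv-\frac12$ to $M\equiv1$ passes through such a configuration. Since $|Dn|^2\ge\frac49|\nabla M|^2$, Theorem 1 gives $E-E_{\rm BDM}\ge7\kappa/8$ there, provided $\hat e^2\le2\mu$. The starting configuration (3.9) has excess energy $\frac34(1+\delta^2)\kappa$, which is smaller when $\delta^2<1/6$.

The pure color vortex is unstable for every $e\neq0$. To see this, use the uncoupled profile in (3.9) and put $a=ta_0$, with $a_0$ compactly supported and $\int\beta\,{\rm curl}\,a_0\ne0$. The energy is

$$
\mathcal T_{\rm pure}+\tfrac23\,tM\int\beta\,{\rm curl}\,a_0+O(t^2),
$$

whose Hessian at $t=M=0$ has negative determinant.

### 3.5 Quantum mechanical and thermal decay

We now work at leading order in $\delta^2$, in the world-sheet theory of [5]. Restoring physical units, its static energy density is $C|Dn|^2+\kappa(1-M^2)$. Here $C$ is the stiffness computed in [5], and we write $v$ for the speed of the orientational waves.

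With $p=|n_1|^2$, the potential measured from the $\mathbb CP^1$ vortices is $\frac34\kappa\,p(2-3p)$. The gradient term is at least $C|\nabla p|^2/[4p(1-p)]$, with equality along a geodesic to the BDM point.

In two Euclidean dimensions, the least-action bounce minimizes the gradient term among nontrivial configurations whose potential energy integrates to zero [15]. Its action is thus $S_B=sC/v$, where

$$
s=\inf\left\{\int\frac{|\nabla p|^2}{4p(1-p)}\ :\ \int p(2-3p)=0,\ \ p\not\equiv0\right\}.
$$

The number $s$ is independent of every coupling, including $e$.

The constraint says that $\int p^2=2\int p(1-p)$. Cauchy–Schwarz and the isoperimetric Sobolev inequality give

$$
\int\frac{|\nabla p|^2}{4p(1-p)}\ \int p(1-p)\ \ge\ \frac14\Big(\int|\nabla p|\Big)^2\ \ge\ \pi\int p^2 .
$$

Hence $s\ge2\pi$. The function $p=1/(1+r^6)$ satisfies the constraint and gives $3\pi$. Therefore

$$
\frac{2\pi C}{v}\le S_B\le\frac{3\pi C}{v}. \tag{3.10}
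$$

In this notation, with $v=1$, the order-of-magnitude estimate of [7] was $C/4$.

The Landau–Ginzburg description applies near $T_c$, so thermal activation also matters. The static critical bubble runs from $p=0$ to $p=2/3$ and back. Its energy is

$$
E_*=\sqrt{3C\kappa}\int_0^{2/3}\!\sqrt{\frac{2-3p}{1-p}}\;dp=\Big[\sqrt6-\ln(\sqrt2+\sqrt3)\Big]\sqrt{C\kappa}. \tag{3.11}
$$

The values $\kappa=0.0176\ {\rm MeV}^2$ and $C\sim2500$ of [7] give $E_*\approx8.6$ MeV, while the temperature used there is $9$ MeV. For these parameters, tunneling is exponentially suppressed but thermal decay is not.

## 4 Comparison with the Strange Quark Mass Potential

A small strange quark mass adds $D_s(|n_3|^2-|n_2|^2)$ to the potential, with $D_s>0$ [6]. At leading order in both effects, the sum is concave in the variables $|n_i|^2$. Its minimum therefore lies at a vertex of the toric diagram. Along the edge $n_3=0$ it equals, up to a constant,

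$$
-\frac\kappa4(3p-1)^2-D_s(1-p).
$$

The BDM vortex is thus the lowest state for $D_s<3\kappa/4$, metastable for $3\kappa/4<D_s<3\kappa$, and unstable for $D_s>3\kappa$. The vortex with $|n_2|=1$ is always a local minimum. At neutron star densities $D_s\gg\kappa$, and that vortex is selected, as concluded in [7].

## 5 Conclusions and Discussion

For type I couplings and any electric charge, no change of the gauge fields or of the local color-flavor orientation lowers the energy of the BDM vortex. The vortex is also linearly stable against every non-singlet perturbation. The electromagnetic potential is quadratic in the magnetization, with the error bound (3.8). Its consequences for the relaxed $\mathbb CP^1$ solutions and their decay are leading-order results.

Two questions remain open. First, Theorem 2 omits singlet perturbations with $|m|=1$, which include the translations. In this channel (3.6) is exactly the second variation of the uncoupled vortex at coupling $G$, so electromagnetism introduces no new instability. We have not proved that this uncoupled form is nonnegative.

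Second, Theorem 1 holds at fixed gap profiles. Unrestricted global minimality would require a multicomponent counterpart of the Abelian result [11].

## Appendix

### A.1 Existence of the profile

The radial energy density is

$$
f'^2+2g'^2+\frac{h'^2}{3Gr^2}+\frac{N-4wh+2(N-w)h^2}{9r^2}+V,\qquad V=\lambda(N-3)^2+\tfrac23\lambda_2w^2 .
$$

Subtract $1/(3r^2)$ for $r>1$. On the admissible set, $|N-3-4wh|/(9r^2)\le V/2+O(r^{-4})$. The subtracted energy is therefore bounded below and controls the $H^1$ norm on compact intervals of $r>0$. The magnetic term gives $1-h=O(r)$, which preserves $h(0)=1$ in the limit. The direct method yields a minimizer, with $f,g\to1$.

The unconstrained equations imply

$$
(\Delta-\gamma)(g-f)=-(v_1^2-v_2^2)f,\qquad h''-\frac{h'}r=\frac{2G}3\big[(2f^2+g^2)h-w\big],
$$

with $\gamma$ locally bounded. At each obstacle ($f=g$, $h=0$ or $h=1$) the force on the right points into the admissible set, as does the obstacle's multiplier. Their sum vanishes almost everywhere on the contact set, so the multiplier vanishes. The constraint $f\ge0$ is harmless because the energy is even in $f$.

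Thus (2.4) holds, and the strong maximum principle makes the inequalities strict. The equation for $h$ forces $h\to0$. Also $\beta\to0$, because $\beta\in L^2$ and $\beta'=O(1/r)$. At the origin, standard regularity gives $f'(0)>0$, $g(0)>0$ and $\alpha=O(r^2)$.

### A.2 Proof of (3.7)

A dot denotes $r\,d/dr$. Put $\zeta_f=\dot f/f$, $\zeta_g=\dot g/g$, $\zeta=\dot y/y$, $\Gamma=Gg^2r^2$ and $\tau=(1-2\alpha)/\alpha>1$. Then

$$
\dot\zeta_f=-\zeta_f^2+(1-2\alpha)^2+r^2V_1,\qquad \dot\zeta_g=-\zeta_g^2+\alpha^2+r^2V_2,
$$

$$
\dot\zeta=-\zeta^2-2\zeta_g\zeta+\Omega-\Lambda(1-y^2),
$$

$$
\dot\alpha=\tfrac13G\beta r^2,\qquad \dot\beta=2g^2\alpha(1-y^2\tau),\qquad \ddot\alpha=2\dot\alpha+\tfrac23\Gamma\alpha(1-y^2\tau).
$$

At the origin, $\zeta_f=\zeta=1$ and $\zeta_g=0$.

**Step 1: $\zeta_g\ge-\sqrt{13}/6>-0.61$.** Since $V_1\le0$, we have $\zeta_f\le1$. Next,

$$
(r^2V_2)^{\textstyle\cdot}=4r^2\big[\lambda_2(g^2-1+g^2\zeta_g)+\lambda_1(N-3+f^2\zeta_f+2g^2\zeta_g)\big].
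$$

This is negative wherever $\zeta_g\le-\frac12$, because $f^2<g^2<\frac32$. On entering that region, $\dot\zeta_g\le0$ gives $r^2V_2\le\frac14$. Within it we therefore have $\dot\zeta_g\le\frac{13}{36}-\zeta_g^2$. If $\zeta_g$ fell below $-\sqrt{13}/6$, it would diverge at a finite radius, contradicting $g>0$.

It follows that $\Lambda$ and $g^2r^{5/4}$ are increasing. Integrating $\dot\alpha$ with $\beta<g^2$, and using (2.2), we obtain

$$
\Gamma\ge\tfrac94\alpha,\qquad \Gamma\ge\Lambda. \tag{A.1}
$$

**Step 2: a minimum principle.** Let $\Theta=y(1+y)\tau(1+\tau)/4$. Inequality (3.7) holds wherever $\Theta\ge1$. Where $\Theta<1$ we have $y<1/\tau$, and hence $\dot\beta>0$.

We claim that $\Theta$ has no local minimum below $1$ at a radius $r_0$ such that $\beta>0$ on $(0,r_0]$. Suppose it has, and set

$$
\ell=\frac{1+2y}{1+y},\qquad q=\frac{2-3\alpha}{\alpha(1-\alpha)(1-2\alpha)} .
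$$

The first derivative of $\ln\Theta$ gives $\ell\zeta=q\dot\alpha>0$. The second gives

$$
\ell\dot\zeta+\frac{y\zeta^2}{(1+y)^2}-\frac{dq}{d\alpha}\dot\alpha^2-q\ddot\alpha\ge0 .
$$

From $y<1/\tau$ we get $\ell<1/(1-\alpha)$ and $y/[\ell(1+y)^2]<\alpha$. In addition,

$$
-\frac{dq}{d\alpha}\le\frac2{\alpha^2}\le\tfrac12q^2(1-\alpha)(1-2\alpha).
$$

Dividing by $\ell$ and using Step 1 yields

$$
\Omega-\Lambda(1-y^2)\ge0.78\,\zeta+\tfrac12\zeta^2+k\Gamma,\qquad k=\frac{2(2-3\alpha)(1-y^2\tau)}{3(1-2\alpha)}. \tag{A.2}
$$

*Case $\alpha\ge\frac16$.* Use $1-y^2\tau>h/(1-2\alpha)$ and (A.1). Since

$$
\tfrac32\alpha(2-3\alpha)\ge\tfrac38>\tfrac{10}{27}\ge(1-\alpha)(1-2\alpha)^2,
$$

we obtain $k\Gamma>\Omega$, contradicting (A.2).

*Case $\alpha\le\frac16$.* Now $\Theta<1$ gives $y<\frac65\alpha\le\frac15$ and $y\tau<\frac45$. Hence $y^2\tau<\alpha$ and $k\ge\frac23(2-\alpha)\ge\frac{11}9$. With $Z=\Omega-\Lambda$ evaluated at $r_0$, (A.2) implies

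$$
1>Z\ge0.78\,\zeta+\tfrac12\zeta^2+1.1\,\Gamma. \tag{A.3}
$$

In particular $\zeta<0.84$.

On $(0,r_0]$ the functions $\alpha$ and $\Lambda$ increase, $\Omega$ decreases, and $r^2V_2\le\Lambda/3$. Thus $\zeta_g\le z_0$ there, where $z_0^2=\alpha^2+\Lambda/3\le\frac{11}{27}\Gamma$ is evaluated at $r_0$. Consequently $\dot\zeta\ge Z-\zeta^2-2z_0\zeta$ while $\zeta>0$. Starting from $1$, $\zeta$ cannot fall below the positive root of the right side. At $r_0$ this gives

$$
Z\le\zeta^2+2z_0\zeta\le1.4\,\zeta^2+2.5\,z_0^2<0.78\,\zeta+\tfrac12\zeta^2+1.1\,\Gamma,
$$

contradicting (A.3). The claim follows.

**Step 3: the region where $y$ increases.** Let $r_*\le\infty$ be the first zero of $y'$. Suppose that $\Theta(r_1)<1$ for some $r_1<r_*$.

Then $\beta>0$ on $(0,r_1]$. Otherwise, since $\alpha>0$, there would be a point of this interval with $\beta=0$ and $\dot\beta\le0$, so that $y^2\tau\ge1$. From that point to $r_*$, $\beta$ would stay nonpositive and $y^2\tau$ would increase. This is incompatible with $\Theta(r_1)<1$.

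Hence $\beta$ is positive throughout the interval around $r_1$ on which $\Theta<1$. Since $\Theta\to\infty$ at the origin and $\Theta\to1$ at infinity, that interval contains a minimum forbidden by Step 2. So $\Theta\ge1$, and (3.7) holds, up to $r_*$.

**Step 4: the remaining region.** Suppose $r_*$ is finite. There $y''\le0$, so $\Lambda(1-y^2)\ge\Omega$. The inequality $\Theta\ge1$ is equivalent to $2h\ge(1-\alpha)(1-2\alpha)\nu$, which implies $\Omega\ge(1-y^2)/9$. Thus $\Lambda\ge\frac19$ at $r_*$, and by Step 1 for all larger $r$.

Since $1-y^2\ge\nu/2$, inequality (3.7) now follows from

$$
2h^2-(1-\alpha)(1-2\alpha)h\nu+\frac{(1-2\alpha)\nu^2}{18}\ge0\qquad(0\le\nu\le2).
$$

For $\alpha\ge\frac29$ the discriminant is negative, because $(1-\alpha)^2(1-2\alpha)<\frac49$. For $\alpha\le\frac29$ the left side decreases on $[0,2]$, and its value at $\nu=2$ is $\frac29(1-2\alpha)-4\alpha^2h>0$. This proves (3.7). ∎

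## References

[1] M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B 537 (1999) 443.

[2] A. P. Balachandran, S. Digal and T. Matsuura, Phys. Rev. D 73 (2006) 074009.

[3] E. Nakano, M. Nitta and T. Matsuura, Phys. Rev. D 78 (2008) 045002.

[4] M. Eto and M. Nitta, Phys. Rev. D 80 (2009) 125007.

[5] M. Eto, E. Nakano and M. Nitta, Phys. Rev. D 80 (2009) 125011.

[6] M. Eto, M. Nitta and N. Yamamoto, Phys. Rev. Lett. 104 (2010) 161601.

[7] W. Vinci, M. Cipriani and M. Nitta, Phys. Rev. D 86 (2012) 085018, arXiv:1206.3535.

[8] M. Cipriani, W. Vinci and M. Nitta, arXiv:1208.5704.

[9] C. Chatterjee and M. Nitta, arXiv:1512.06603.

[10] S. Gustafson and I. M. Sigal, *The stability of magnetic vortices*, arXiv:math/9904158.

[11] K. Murakami, *Uniqueness and axial symmetry of degree-one minimizers for the magnetic Ginzburg–Landau energy*, arXiv:2612.37158.

[12] Y. Abe, T. Higaki, K. Murakami, M. Nitta and R. Yokokura, arXiv:2610.19963.

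[13] A. Jaffe and C. Taubes, *Vortices and Monopoles*, Birkhäuser (1980).

[14] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. 36 (1976) 594.

[15] H. Berestycki, T. Gallouët and O. Kavian, C. R. Acad. Sci. Paris Sér. I 297 (1983) 307.
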